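\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
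\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Complex hyperbolic disc bundles]
      {Toledo invariants and Euler numbers of complex hyperbolic disc bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M50, 22E40; Secondary 32Q05, 53C55}
\keywords{Complex hyperbolic surfaces, disc bundles, Toledo invariant, Euler number,
convex cocompact representations}

\begin{abstract}
Let \(N\) be a complete complex hyperbolic surface which is a disc bundle over a closed
surface of genus \(g\), with Euler number \(e\) and Toledo invariant \(\tau\). Bot\'os
conjectured that \(3|\tau|=2(2g-2-e)\). We disprove this in every genus \(g\ge4\). For
large \(g\) we realize, by convex cocompact examples, all arithmetically admissible pairs
\((\tau,e)\) in a two-dimensional region. The region contains pairs with \(e<1-g\), below
the Euler number of a complex Fuchsian quotient. We also prove that, for large \(g\), every
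component of the space of representations of the surface group in \(\PU(2,1)\) contains
the holonomy of a convex cocompact disc bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\Sigma\) be a closed oriented surface of genus \(g\ge2\) and put \(\chi=2-2g\). The
group \(\pi_1(\Sigma)\) has two classical kinds of discrete actions on the complex
hyperbolic plane \(X\): one preserves a complex line, the other a totally real plane. In
both cases the quotient is a disc bundle over \(\Sigma\). Its Toledo invariant \(\tau\) and
its Euler number \(e\) are given by \((|\tau|,e)=(2g-2,1-g)\) in the first case and by
\((|\tau|,e)=(0,2g-2)\) in the second. Both pairs satisfy
\begin{equation}\label{eq:conj}
   3|\tau|=-2(\chi+e).
\end{equation}
On the evidence of many further examples, Bot\'os \cite{Botos} conjectured that
\eqref{eq:conj} holds for every complex hyperbolic disc bundle. Together with Toledo's
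inequality \(|\tau|\le2g-2\) \cite{Toledo}, this would confine the Euler number to the
interval \([1-g,\,2g-2]\). In this paper we show that the identity fails, that the lower
bound on \(e\) fails too, and that in large genus no Toledo invariant is missed.

Normalize \(X\) to have holomorphic sectional curvature \(-1\), and let \(\omega\) be its
K\"ahler form. A \emph{complex hyperbolic disc bundle} is a quotient
\(N=X/\rho(\pi_1(\Sigma))\), with \(\rho:\pi_1(\Sigma)\to\PU(2,1)\) discrete and faithful,
which is diffeomorphic to an open disc bundle over \(\Sigma\). We always give \(N\) its
complex orientation. Then \(e\) is the self-intersection number of the zero section, and
\[
   \tau:=\frac1{2\pi}\int_\Sigma\omega=-\frac23\,\langle c_1(N),[\Sigma]\rangle .
\]
Since \(\langle c_1(N),[\Sigma]\rangle\equiv e \pmod 2\), there are integers \(p,q\) with
\begin{equation}\label{eq:pq}
   e=2g-2-(p+q),\qquad \tau=\frac23\,(p-q).
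\end{equation}
In these terms \eqref{eq:conj} says that \(\min(p,q)=0\). We call a triple \((g,p,q)\)
\emph{realizable} if it comes from a disc bundle for which \(\rho\) is convex cocompact.
Reversing the orientation of \(\Sigma\) exchanges \(p\) and \(q\). We prove the following.

\begin{theoremA}
Let \(a,b\ge1\) and \(g\ge a+b+2\) be integers. Then \((g,3a,3b)\) is realizable. In
particular, \eqref{eq:conj} fails in every genus \(g\ge4\), and the trivial disc bundle
over the surface of genus four has a convex cocompact complex hyperbolic structure with
\(\tau=0\).
\end{theoremA}

\begin{theoremB}
There are a real number \(\varepsilon>0\) and an integer \(C>0\) with the following
property. Let \(g\ge2\), and let \(p,q\) be integers, each of which is either zero or at
least \(C\). If
\begin{equation}\label{eq:region}
   p+q\le3(g-1)+\varepsilon\min(p,q)-C,
\end{equation}
then \((g,p,q)\) is realizable.
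\end{theoremB}

The line \(p+q=3(g-1)\) corresponds to \(e=1-g\). The term \(\varepsilon\min(p,q)\) in
\eqref{eq:region} allows us to cross it.

\begin{theoremC}
Let \(\varepsilon\) and \(C\) be as in Theorem~B. For all sufficiently large \(g\), every
disc bundle over \(\Sigma\) whose Euler number satisfies
\[
   -(1+\varepsilon)(g-1)\le e\le2g-2-C
\]
has a convex cocompact complex hyperbolic structure.
\end{theoremC}

By a theorem of Xia \cite{Xia}, the components of the space of representations
\(\pi_1(\Sigma)\to\PU(2,1)\) are indexed by the values \(\tau\in\frac23\Z\) with
\(|\tau|\le2g-2\).

\begin{theoremD}
For all sufficiently large \(g\), every \(\tau\in\frac23\Z\) with \(|\tau|\le2g-2\) is the
Toledo invariant of a convex cocompact complex hyperbolic disc bundle over \(\Sigma\). Thus
each of the \(6g-5\) components of the space of representations contains a discrete and
faithful one.
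\end{theoremD}

\subsection*{Previous work}
Goldman--Kapovich--Leeb \cite{GKL} realized every even integer \(\tau\) with
\(|\tau|\le2g-2\) by amalgamating a group which preserves a complex line with a group which
preserves a real plane. Theorem~A uses their idea, with two complex pieces of opposite
orientations. Anan'in--Grossi--Gusevskii \cite{AGG} found disc bundles with non-integer
Toledo invariant, Anan'in--Gusevskii \cite{AG} found a trivial bundle, and further examples
are due to Bot\'os--Grossi \cite{BG}. Bot\'os \cite{Botos} proves \eqref{eq:conj} for
bundles built from quadrangles of bisectors and for bundles having a section without
complex tangencies. Bronstein \cite{Bronstein} uses equivariant holomorphic curves to
obtain convex cocompact representations with \(|\tau|=2g-2-\frac23d\) when \(g\) is large
compared to \(d\). This is the nearly maximal case of Theorem~D, for which we include a
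short independent proof.

Following Gromov--Lawson--Thurston \cite{GLT}, the authors of \cite{AGG} conjecture that a
disc bundle over \(\Sigma\) has a complex hyperbolic structure if and only if
\(|e|\le2g-2\). For large \(g\), Theorem~C gives existence for more than three quarters of
these Euler numbers; we know of no earlier example with \(e<1-g\). We do not settle that
conjecture, and we do not estimate \(\varepsilon\), \(C\), or the genus from which
Theorems~C and~D hold.

The method of gluing along solid tori, and of letting many small rotation angles add up to
a change of Euler number, has precedents in the work of Kapovich \cite{Kapovich} and Luo
\cite{Luo} on conformally flat circle bundles. The step which produces \(e<1-g\) is the
fold of Proposition~\ref{prop:fold}. It joins complex pieces of opposite orientations with
no real piece between them, in such a way that the rotation angles on its two sides
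contribute to \(e\) with the same sign.

\subsection*{Outline}
Section~\ref{sec:background} introduces blocks, which are compact disc bundles over
surfaces with boundary modelled on the closed ball, and their additive invariants \(p\) and
\(q\). Section~\ref{sec:complex} constructs blocks over complex lines with prescribed real
rotation angles. Section~\ref{sec:A} constructs blocks over real planes and proves
Theorem~A. Section~\ref{sec:B} constructs the fold and proves Theorem~B. Theorems~C and~D
are proved in Sections~\ref{sec:C} and~\ref{sec:D}.

\subsection*{AI declaration}
The proofs and the text of this paper were produced by an AI system.

\section{Background}\label{sec:background}

\subsection{The complex hyperbolic plane}\label{ss:plane}
Our reference is \cite{GoldmanBook}. Put \(G:=\PU(2,1)\), with Lie algebra
\(\mathfrak g\), and use the Siegel model
\[
   X=\{(z,w)\in\C^2:\im z>|w|^2\}.
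\]
Its closure \(\Xb\) in \(\C P^2\) is a smooth closed ball, with a single point \(\infty\)
outside \(\C^2\). We identify real tangent vectors with vectors of type \((1,0)\), so that
\(\partial_w\) and \(\ii\partial_w\) point in the directions of \(\re w\) and \(\im w\).
The closed unit disc is denoted by \(\D\).

The stabilizer of the complex line \(L:=\{w=0\}\) consists of the maps
\begin{equation}\label{eq:stab}
   (z,w)\longmapsto\Bigl(\frac{az+b}{cz+d},\ \frac{e^{\ii t}w}{cz+d}\Bigr),
   \qquad
   \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\R),\quad t\in\R .
\end{equation}
The projection \((z,w)\mapsto z\) makes \(\Xb\setminus\partial L\) an equivariant bundle of
closed discs over \(L\).

Let \(\Pi:=X\cap\{\re z=0,\ \im w=0\}\), a totally geodesic Lagrangian plane. Every isometry
of \(\Pi\), whether or not it preserves orientation, extends uniquely to an element of
\(G\). Orthogonal projection makes \(\Xb\setminus\partial\Pi\) a smooth equivariant bundle
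of closed discs over \(\Pi\). If \(x\in\Pi\) tends to a point of \(\partial\Pi\), then the
fibre over \(x\) shrinks to that point.

For \(\ell>0\) and \(t\in\R\), consider the flow
\[
   \varphi^{\ell,t}_s(z,w):=\bigl(e^{s\ell}z,\ e^{s\ell/2+\ii st}w\bigr).
\]
It acts freely and properly on \(\Xb\setminus\{0,\infty\}\). Each orbit meets the smooth
closed three-ball
\begin{equation}\label{eq:B}
   B:=\{(e^{\ii\theta},w):0\le\theta\le\pi,\ |w|^2\le\sin\theta\}
\end{equation}
exactly once, and transversally. We use two further standard facts.
\begin{enumerate}
\item[(F1)] The eigenvalues of \(\varphi_1^{\ell,t}\) are distinct. Hence every nearby
element of \(G\) can be written as \(h\varphi_1^{\ell',t'}h^{-1}\), where \((h,\ell',t')\)
is close to \((1,\ell,t)\) and depends smoothly on the element. The function \(t'\) is a
submersion.
\item[(F2)] The commutator map \(G\times G\to G\) is a submersion at every pair whose
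centralizer in \(\mathfrak g\) is zero \cite[\S3.7]{Goldman}. This applies to generators of
a non-elementary Fuchsian group acting on \(\Pi\), since such a group acts irreducibly on
\(\C^3\). By real analyticity, the commutator map is a submersion on a dense open set.
\end{enumerate}

\subsection{Structures on closed disc bundles}
Let \(S\) be a compact connected oriented surface and let \(E\to S\) be a smooth bundle
with fibre \(\D\). By Smale's theorem \cite{Smale}, \(E\) is the unit disc bundle of a
plane bundle.

\begin{definition}
A \emph{structure} on \(E\) consists of a homomorphism \(\rho:\pi_1(S)\to G\) and a
\(\rho\)-equivariant immersion \(f:\widetilde E\to\Xb\) such that \(f^{-1}(\partial X)\) is
the union of the boundaries of the fibres. Each component of \(\partial S\) is required to
have an \emph{invariant collar}. This means bundle coordinates
\((s,r,u)\in\R/\Z\times J\times\D\), where \(J\) is a short closed interval one of whose
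ends corresponds to \(\partial S\), such that on a lift of the collar
\begin{equation}\label{eq:collar}
   f(s,r,u)=\exp(s\xi)\,j(r,u)
\end{equation}
for some \(\xi\in\mathfrak g\) and some map \(j\), and the deck transformation
\(s\mapsto s+1\) has holonomy \(\exp\xi\).
\end{definition}

All the maps \(j\) that we use extend smoothly past the ends of \(J\). A structure gives
\(E\) a complex structure, and hence an orientation.

\begin{lemma}\label{lem:complete}
If \(S\) is closed, then the holonomy of a structure on \(E\) is discrete, faithful and
convex cocompact, and the interior of \(E\) is \(X/\rho(\pi_1(S))\).
\end{lemma}

\begin{proof}
Pull back the metric of \(X\) to the interior of \(E\). A unit ball of \(X\) shrinks to a
point of \(\partial X\) when its centre tends to that point. Therefore the closed unit ball
about any interior point of \(E\) close enough to \(\partial E\) lies in one chart and is
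compact. The remaining points form a compact set. Thus all closed balls of some fixed
radius are compact, and the metric is complete. It follows that \(f\) maps the interior of
\(\widetilde E\) isometrically onto \(X\), and that \(\rho\) is discrete and faithful.

Since \(f\) is a local homeomorphism which is injective on a dense open set, it is
injective. So \(\Gamma:=\rho(\pi_1(S))\) acts properly on the open set \(f(\widetilde E)\),
which consequently misses the limit set \(\Lambda\). Now \(E\) is open and compact in the
connected Hausdorff space \((\Xb\setminus\Lambda)/\Gamma\), and so is equal to it. This
quotient is therefore compact, which is convex cocompactness.
\end{proof}

The next lemma is a relative form of the Ehresmann--Thurston principle.

\begin{lemma}\label{lem:deform}
Let \((\rho,f)\) be a structure on \(E\), with \(\partial S\neq\emptyset\). Let
\((\xi_i,j_i)\) be its collars and \(\gamma_i\in\pi_1(S)\) their deck transformations.
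Suppose that \((\rho',\xi_i',h_i)\) is sufficiently close to \((\rho,\xi_i,1)\), with
\(h_i\in G\) and \(\rho'(\gamma_i)=\exp\xi_i'\). Then \(E\) has a structure \((\rho',f')\)
with collars \((\xi_i',h_ij_i)\) in the same coordinates. The map \(f'\) tends to \(f\),
smoothly on compact sets, as \((\rho',\xi_i',h_i)\) tends to \((\rho,\xi_i,1)\).
\end{lemma}

\begin{proof}
We construct a smooth map \(k:\widetilde S\to G\) with
\[
   k(\gamma x)=\rho'(\gamma)\,k(x)\,\rho(\gamma)^{-1}.
\]
On the chosen lift of the \(i\)-th collar put \(k:=\exp(s\xi_i')\,h_i\exp(-s\xi_i)\). This
is equivariant under \(\gamma_i\), so it determines \(k\) on all lifts of the collars. Cut
\(S\) along disjoint arcs into a polygon. Extend \(k\) to a neighbourhood of one side of
the polygon in each pair of identified sides, transport it to the other side by
equivariance, and then extend it over the polygon. All the data are \(C^\infty\)-close to
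\(1\), so these extensions can be made with fixed cut-off functions in an exponential
chart, and \(k\to1\) smoothly on the polygon.

Set \(f':=k\cdot f\). This map is \(\rho'\)-equivariant, has the required collars, and has
the same preimage of \(\partial X\) as \(f\). It is an immersion because it is
\(C^1\)-close to \(f\) on a compact fundamental domain.
\end{proof}

Suppose that the flow of \(\xi\) is conjugate to some \(\varphi^{\ell,t}\). Let \(B_\xi\)
be the image of \eqref{eq:B} under a conjugating element, and let \(\varpi\) be the
projection to \(B_\xi\) along the orbits.

\begin{lemma}\label{lem:neck}
Let \((\xi,j_1)\) and \((\xi,j_2)\) be invariant collars of two structures, with \(\xi\) as
above. Suppose that \(\varpi j_1\) and \(\varpi j_2\) are embeddings with disjoint images.
Let \(Y\subset B_\xi\) be the closed region between their two end discs, and suppose that
both images lie outside the interior of \(Y\). Then inserting \(\R/\Z\times Y\), developed
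by \((s,y)\mapsto\exp(s\xi)y\), gives a structure on a disc bundle over the surface
obtained by joining the two boundary circles with an annulus.
\end{lemma}

\begin{proof}
Along each of the two solid tori where we glue, the developing maps agree and the two
pieces lie on opposite sides. So the charts fit together. By Alexander's theorem, the
region between two disjoint smooth properly embedded discs in a three-ball is diffeomorphic
to \([0,1]\times\D\). By uniqueness of collars, the projection \(Y\to[0,1]\) can be chosen
to continue the coordinates \(r\) at both ends. Write
\(j_i=\exp(\lambda_i\xi)\,\varpi j_i\), and extend the functions \(\lambda_1,\lambda_2\) to
a smooth function \(\lambda\) on \(Y\). Then \(s-\lambda\) and the projection to \([0,1]\)
define the required bundle map.
\end{proof}

\subsection{Blocks}\label{ss:blocks}
An invariant collar is \emph{standard of type} \((\ell,t,\theta_0)\) if, after composing
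\(f\) with an element of \(G\),
\begin{equation}\label{eq:standard}
   f(s,\theta,u)=\varphi_s^{\ell,t}\bigl(e^{\ii\theta},\sqrt{\sin\theta}\,u\bigr),
\end{equation}
with the boundary at \(\theta=\theta_0\). We always assume that \(0<\ell<1\) and
\(\theta_0\in\{\pi/4,\pi/2\}\). The \emph{twist} \(t\) is a real number: the holonomy
determines it only modulo \(2\pi\), but the coordinates determine it exactly. The collar is
a \emph{socket} if \(\theta\le\theta_0\) on it, and a \emph{plug} if \(\theta\ge\theta_0\).
It is \emph{positive} or \emph{negative} according as the orientation of \(S\) does or does
not agree with the complex orientation \(ds\wedge d\theta\) of \(L\).

\begin{definition}
A \emph{block} is a disc bundle \(E\to S\) with a structure all of whose collars are
standard. The collar coordinates are part of the data.
\end{definition}

A plug and a socket of the same type and the same sign glue by the identity in the
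coordinates \eqref{eq:standard}, and the result is again a block.

Let \(\nu:=\partial/\partial(\re u)\) on each collar. Along the circle \(u=0\) of a
boundary component, \((\partial_s,\nu)\) is a complex frame of \(TE\). Choose an embedded
copy \(S'\subset E\) of \(S\), homotopic to a section and equal to \(\{u=0\}\) near the
boundary. Let \(e(E)\) be the Euler number of the normal bundle of \(S'\) relative to
\(\nu\), and let \(c(E)\) be the degree of \(\Lambda^2_\C TE|_{S'}\) relative to
\(\partial_s\wedge\nu\). Both are signed counts of zeros. The first is the intersection
number of \(S'\) with a push-off, so both depend only on the class of \(S'\) in
\(H_2(E,\partial S')\cong\Z\). They are unchanged by a homotopy of the boundary frames; for
example, \(\nu\) may be multiplied by a non-zero complex constant on each component. Define
\begin{equation}\label{eq:pqblock}
   p(E):=-\tfrac12\bigl(\chi(S)+e(E)+c(E)\bigr),\qquad
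   q(E):=-\tfrac12\bigl(\chi(S)+e(E)-c(E)\bigr).
\end{equation}

\begin{lemma}\label{lem:blocks}
The invariants \(p\) and \(q\) have the following properties.
\begin{enumerate}
\item[(i)] They are additive under gluing, and agree with \eqref{eq:pq} when \(S\) is
closed.
\item[(ii)] Reversing the orientation of \(S\) exchanges \(p\) and \(q\). It changes the
signs of the collars and preserves their types.
\item[(iii)] If \(\partial S\neq\emptyset\), every representation close to the holonomy of
a block is the holonomy of a block with the same \(p\) and \(q\). The types of its collars
are \((\ell',t',\theta_0)\), with \(\ell',t'\) given by \textup{(F1)}.
\item[(iv)] A socket of type \((\ell,t,\pi/2)\) can be reparametrized as a plug of type
\((\ell,-t,\pi/2)\) and of the same sign, without changing \(p\) or \(q\).
\end{enumerate}
\end{lemma}

\begin{proof}
The frames agree along glued collars, which gives (i). Reversing the orientation of \(S\)
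preserves \(e\) and changes the sign of \(c\), which gives (ii). For (iii), apply
Lemma~\ref{lem:deform} with the elements \(h\) supplied by (F1). The bundle and the frames
are unchanged and the complex structure changes only slightly, so \(e\) and \(c\) are
unchanged. For (iv), the map \((z,w)\mapsto(-1/z,w/z)\) transforms \eqref{eq:standard} into
the same expression with twist \(-t\), in the coordinates
\((-s,\pi-\theta,e^{-\ii\theta}u)\).
\end{proof}

By Lemma~\ref{lem:complete}, a triple \((g,p,q)\) is realizable as soon as we can assemble
a block over a closed surface with these invariants.

\section{Complex blocks}\label{sec:complex}

All our examples are obtained by attaching plugs to the blocks of the following theorem.

\begin{theorem}\label{thm:complex}
Let \(S\) be a compact connected oriented surface with \(\chi(S)<0\) and \(k\ge1\) boundary
components. Let \((\ell_i,t_i,\theta_i)\), \(1\le i\le k\), be types such that
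\begin{equation}\label{eq:degree}
   d:=-\frac32\chi(S)+\frac1{2\pi}\sum_{i=1}^kt_i
\end{equation}
is an integer. Then there is a block over \(S\) with positive sockets of these types and
with \((p,q)=(d,0)\). There is also one with negative sockets of these types and with
\((p,q)=(0,d)\).
\end{theorem}

\begin{proof}
Give \(S\) a hyperbolic metric with geodesic boundary of lengths \(\ell_i\). Near the
\(i\)-th boundary component, its universal cover can be placed in the sector
\(\arg z\le\pi/2\) of \(L\), with deck transformation \(z\mapsto e^{\ell_i}z\). Since
\(\ell_i<1\), the collar lemma \cite[Ch.~4]{Buser} provides disjoint boundary collars of
width greater than \(\operatorname{arsinh}1\), which is the distance from \(\arg z=\pi/2\)
to \(\arg z=\pi/4\). We may therefore trim the surface along the curves
\(\arg z=\theta_i\).

Lift the Fuchsian holonomy of the free group \(\pi_1(S)\) to the group \eqref{eq:stab} in
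any way. Restricting \(\Xb\setminus\partial L\to L\) to \(\widetilde S\) and taking the
quotient gives a block with positive sockets. Its twists \(t_i'\) can be taken to be any
real numbers representing the rotation angles of the boundary holonomies.

We compute the invariants of this block. Along the zero section, \(TE=TS\oplus\mathcal N\),
where \(\mathcal N\) is spanned by \(\partial_w\). By the Poincar\'e--Hopf theorem, \(TS\)
has degree \(\chi(S)\) relative to \(\partial_s\). Hence \(c=\chi(S)+e\), so that \(q=0\)
and \(p=-\chi(S)-e\). By \eqref{eq:stab}, the line bundle
\[
   \mathcal F:=\mathcal N^{\otimes2}\otimes(TS)^{-1}
\]
has a flat unitary connection for which \(\partial_w^{\otimes2}\otimes\partial_z^{-1}\) is
parallel. On the \(i\)-th boundary circle, \eqref{eq:standard} shows that
\(\nu^{\otimes2}\otimes\partial_s^{-1}\) is a constant multiple of \(e^{2\ii st_i'}\) times
this parallel section. The boundary orientation of a positive socket is \(-\partial_s\). By
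Stokes' theorem, the relative degree of \(\mathcal F\) is therefore
\[
   2e-\chi(S)=-\frac1{\pi}\sum_it_i' .
\]
Thus \(p\) is given by the right-hand side of \eqref{eq:degree}, with \(t_i'\) in place of
\(t_i\).

Since \(p\) and \(d\) are integers, \(\sum_i(t_i-t_i')\in2\pi\Z\). Hence there is a
character \(\pi_1(S)\to\mathrm U(1)\) with value \(e^{\ii(t_i-t_i')}\) on the deck
transformation of the \(i\)-th collar. Multiply the lift by this character, acting on
\(w\). The new lift gives a block with twists \(t_i\), and the computation above gives
\((p,q)=(d,0)\). The last assertion follows from Lemma~\ref{lem:blocks}(ii).
\end{proof}

\begin{remark}\label{rem:cusp}
One boundary geodesic may be replaced by a cusp, cut off along the horocycle of length
one. The corresponding invariant collar is
\begin{equation}\label{eq:cusp}
   f(s,y,u)=\bigl(s+\ii y,\ e^{\ii st}\sqrt y\,u\bigr),\qquad y\le1 .
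\end{equation}
Define \(e\) and \(c\) by the frame \((\partial_s,\nu)\) as before. The boundary
orientation is again \(-\partial_s\), and \(\nu^{\otimes2}\otimes\partial_s^{-1}\) is again
\(e^{2\ii st}\) times a parallel section. So the proof and the formula \eqref{eq:degree}
apply without change.
\end{remark}

\section{Proof of Theorem A}\label{sec:A}

\subsection{Real blocks}

\begin{proposition}\label{prop:real}
Let \(S\) be a compact connected oriented surface with \(\chi(S)<0\) and
\(\partial S\neq\emptyset\), and assign a sign to each boundary component. For all
sufficiently small \(\ell\), there is a block over \(S\) with \(p=q=0\) whose collars are
plugs of type \((\ell,0,\pi/4)\) with the assigned signs.
\end{proposition}

\begin{proof}
\emph{Construction.}
The flow \(\varphi^{\ell,0}\) preserves \(L\) and \(\Pi\) and translates along the geodesic
\(L\cap\Pi\). Its orbits do not depend on \(\ell\). For \(r>0\), let
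\(x_r=(\ii,w_r)\in B\cap\Pi\), with \(w_r>0\), be the point at distance \(r\) from this
geodesic. Let \(D_r\subset B\) be the projection along the orbits of the fibre of
\(\Xb\setminus\partial\Pi\to\Pi\) over \(x_r\). By equivariance, the \(D_r\) are disjoint
properly embedded discs. They shrink to the point \((\ii,1)\) as \(r\to\infty\). Fix \(r\)
so large that the cap
\[
   K_r:=\{(\ii,1)\}\cup\bigcup_{r'\ge r}D_{r'},
\]
which is the part of \(B\) cut off by \(D_r\), lies in \(\{\theta>\pi/3,\ w\neq0\}\).

Give \(S\) a metric modelled on \(\Pi\) with geodesic boundary components of length
\(\ell\). For small \(\ell\) they have disjoint collars of width greater than \(r+1\).
Remove the collars of width \(r\), and call the remaining surface \(S_r\). The bundle
\(\Xb\setminus\partial\Pi\to\Pi\) gives a structure over \(S_r\).

Choose an orientation of a boundary geodesic. An isometry of \(\Pi\) takes a lift of it to
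\(L\cap\Pi\), oriented by the flow, and takes the surface to the side \(w>0\). In this
position the corresponding collar of \(S_r\) is invariant under \(\varphi^{\ell,0}\), and it
projects into \(K_r\) with end disc \(D_r\). Use Lemma~\ref{lem:neck} to join it to the end
\(\theta=\pi/3\) of the model \eqref{eq:standard} over \(\pi/4\le\theta\le\pi/3\), with
\(t=0\). The other end of the model is a plug of type \((\ell,0,\pi/4)\). Choosing the other
orientation of the geodesic reverses \(s\), and so reverses the sign of the plug. Doing this
at every boundary component gives a block with the assigned signs.

\emph{Invariants.}
Take \(S'\) to be the union of the zero section over \(S_r\) with one annulus for each
boundary component. The annulus is swept out by the arc in \(B\) which runs from
\((e^{\ii\pi/4},0)\) to \((\ii,0)\) in \(L\), and then to \(x_r\) in \(\Pi\). We round the
corner of the arc inside \(\{\im w=0\}\). The annulus lies in the hypersurface
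\(\{\im w=0\}\). Let \(v\) be the flow-invariant vector field equal to \(\partial_w\) along
\(B\). Then \(\ii v\) is nowhere tangent to the annulus, and \(\partial_s\wedge v\neq0\).
At the plug, \(v\) is a positive multiple of \(\nu\). So \(e\) and \(c\) can be computed on
\(S_r\), relative to \(\ii v\) and \(\partial_s\wedge v\).

Along \(\partial S_r\), the pair \((\partial_s,v)\) is a real frame of \(TS_r\). Since
\(TE|_{S_r}=TS_r\otimes\C\) and \(S_r\) is orientable, \(c=0\). Multiplication by \(\ii\)
identifies \(TS_r\) with its normal bundle. This identification reverses orientation,
because a frame \((v_1,v_2,\ii v_1,\ii v_2)\) is negatively oriented. Hence
\(e=-\chi(S)\), and \eqref{eq:pqblock} gives \(p=q=0\).
\end{proof}

\subsection{Proof of Theorem A}
Take a real block of genus \(g-a-b-2\) with two positive and two negative plugs. By
Theorem~\ref{thm:complex} there is a block of genus \(a\) with two matching positive
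sockets and \((p,q)=(3a,0)\), and a block of genus \(b\) with two matching negative sockets
and \((p,q)=(0,3b)\). Gluing the three gives a block over a closed surface of genus \(g\)
with \((p,q)=(3a,3b)\). Since \(\min(p,q)>0\), the identity \eqref{eq:conj} fails. For
\(a=b=1\) and \(g=4\), formula \eqref{eq:pq} gives \(e=\tau=0\).\qed

\section{Proof of Theorem B}\label{sec:B}

\subsection{Twisted real blocks}

\begin{lemma}\label{lem:twisted}
There are \(\ell\in(0,1)\) and \(t_0>0\) such that, for every \(|t|\le t_0\) and either
sign, there is a block over the one-holed torus with \(p=q=0\) whose collar is a plug of
type \((\ell,t,\pi/4)\) and of that sign.
\end{lemma}

\begin{proof}
Start from the block of Proposition~\ref{prop:real}. Its boundary holonomy
\(\varphi_1^{\ell,0}\) is the commutator of two generators of a non-elementary Fuchsian
group acting on \(\Pi\). By (F2), for small \(t\) there is a nearby pair with commutator
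\(\varphi_1^{\ell,t}\). Now apply Lemma~\ref{lem:blocks}(iii).
\end{proof}

\subsection{The fold}

\begin{proposition}\label{prop:fold}
There is a block over the surface of genus two with two boundary components, with
\(p=q=3\), whose collars are a positive plug and a negative plug of the same type
\((\ell_F,t_F,\pi/2)\), where \(0<t_F\le\pi\).
\end{proposition}

\begin{proof}
\emph{One half of the fold.}
Let \(T\) be the two-holed torus. By Theorem~\ref{thm:complex} and Remark~\ref{rem:cusp},
there is a structure on a bundle \(E_T\to T\) with one collar of the form \eqref{eq:cusp}
and one positive socket of type \((1/2,0,\pi/2)\), both with twist zero. Its invariants are
\(e=-1\) and \(c=-3\). By Lemma~\ref{lem:blocks}(iv) we regard the socket as a plug. Compose
the developing map with the element
\[
   H(z,w):=(z+4\ii w+4\ii,\ w+2)
\]
of \(G\), which commutes with real translations of \(z\). The holonomy \(\rho\) now
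preserves the complex line \(L':=\{w=2\}\). The cusp collar has the form \eqref{eq:collar},
with generator \(\partial_z\) and with \(j(y,u)=H(\ii y,\sqrt y\,u)\).

For small real \(\sigma,\psi\), put
\[
   \xi_{\sigma,\psi}:=(1-\sigma z^2)\,\partial_z+(\ii\psi-\sigma z)\,w\,\partial_w .
\]
This vector field generates a subgroup of \eqref{eq:stab}, so it commutes with the
reflection \(R(z,w):=(z,-w)\). The group \(\pi_1(T)\) is free on the loop \(\gamma\) of the
cusp collar and two further generators. Define \(\rho_{\sigma,\psi}\) by sending \(\gamma\)
to \(\exp\xi_{\sigma,\psi}\) and keeping the values of \(\rho\) on the other two. By
Lemma~\ref{lem:deform} and (F1), it is the holonomy of a structure \(f_{\sigma,\psi}\) on
\(E_T\) with one collar \((\xi_{\sigma,\psi},j)\) and one plug. The type
\((\ell(\sigma,\psi),t(\sigma,\psi),\pi/2)\) of the plug depends smoothly on the
parameters, and \(t(0,0)=0\).

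\emph{The twist.}
We claim that
\begin{equation}\label{eq:derivative}
   \frac{\partial t}{\partial\psi}(0,0)=\pm1 .
\end{equation}
Work in \(\SU(2,1)\), and let \(n,n'\) be unit polar vectors of \(L,L'\). These lines meet
at \(\infty\), so \(|\langle n,n'\rangle|=1\). The field \(\ii w\partial_w\) corresponds to
the matrix \(A\) given by \(Ax=\ii\bigl(\langle x,n\rangle n-x/3\bigr)\). Thus
\[
   \langle An',n'\rangle=\langle An,n\rangle=2\ii/3 .
\]
Let \(M(\psi)\) be a smooth lift of the holonomy of the plug for \(\sigma=0\). Its eigenvalue
of modulus one is simple, and equals \(e^{2\ii t(0,\psi)/3}\) times a fixed cube root of
unity. At \(\psi=0\) the eigenvector is \(n'\), and its orthogonal complement is invariant.
The logarithmic derivative of the eigenvalue at \(0\) is therefore
\(\langle M(0)^{-1}\dot M(0)n',n'\rangle\). As a word in the three generators, the loop of
the plug contains \(\gamma^{\pm1}\) exactly once. Moreover, \(\partial_z\) commutes with
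\(\ii w\partial_w\). So \(M(0)^{-1}\dot M(0)\) is the conjugate of \(\pm A\) by an element
of the image of \(\rho\). That element preserves \(\C n'\), so the logarithmic derivative is
\(\pm2\ii/3\). This proves \eqref{eq:derivative}. Hence there are arbitrarily small
\((\sigma,\psi)\) with \(\sigma>0\) and \(0<t(\sigma,\psi)\le\pi\).

\emph{Joining the two halves.}
For \(\sigma>0\), the M\"obius map \(z\mapsto(1+\sqrt\sigma z)/(1-\sqrt\sigma z)\), extended
by \eqref{eq:stab}, conjugates the flow of \(\xi_{\sigma,\psi}\) to
\(\varphi^{2\sqrt\sigma,\psi}\). It takes the imaginary axis to the unit circle. So for
every \(\sigma>0\) we can use the same cross-section
\[
   B_0:=\{(\ii h,w):h\ge|w|^2\}\cup\{\infty\},
\]
which is invariant under \(R\).

When \(\sigma=\psi=0\), sliding \(j\) along the flow into \(B_0\) gives the embedding
\[
   (y,u)\longmapsto(h,w)=\bigl(y+4+4\sqrt y\re u,\ 2+\sqrt y\,u\bigr).
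\]
Here \(y=h-4\re w+4\). So the image lies in the cap
\(K:=B_0\cap\{h-4\re w+4\le1\}\), and the end disc is the disc which cuts off \(K\). Since
\(h\ge|w|^2\), we have \(|w-2|\le1\) on \(K\). Hence \(K\) and \(R(K)\) are disjoint.

The flow of \(\partial_z\) is transverse to \(\{\re z=0\}\), and it carries the compact
image of \(j\) there in bounded time. It follows that, for \(\sigma>0\), the projection
\(\varpi j\) along the orbits of \(\xi_{\sigma,\psi}\) converges smoothly to the embedding
above as \((\sigma,\psi)\to0\). For small parameters, the collars
\((\xi_{\sigma,\psi},j)\) and \((\xi_{\sigma,\psi},Rj)\) therefore satisfy the hypotheses of
Lemma~\ref{lem:neck}. Use that lemma to join two copies of \(E_T\), developed by
\(f_{\sigma,\psi}\) and \(Rf_{\sigma,\psi}\).

The base of the resulting block is the double of \(T\) along one boundary circle, because
the coordinate \(s\) runs in the same direction at both ends of the inserted annulus. An
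orientation of the double agrees with that of \(T\) on one copy and is opposite to it on the
other. So one plug is positive and the other negative. Their developing maps differ by
\(R\in G\), so both have type \((\ell(\sigma,\psi),t(\sigma,\psi),\pi/2)\).

\emph{Invariants.}
For \(\sigma=\psi=0\), the two zero sections end in \(B_0\) at \((h,w)=(5,\pm2)\). Join
these points outside the two caps by a smooth arc in \(\{\im w=0\}\), which rises along
\(w=2\), crosses over at large \(h\), and descends along \(w=-2\). For small parameters,
take \(S'\) to consist of the two zero sections and the annulus swept out by a nearby arc.
The surface \(S'\), its boundary frames and the complex structure along it vary
continuously down to \(\sigma=\psi=0\). So the integers \(e\) and \(c\) can be computed
there.

At \(\sigma=\psi=0\) the annulus lies in \(\{\im w=0\}\). The translation-invariant field
\(\ii\partial_w\) is nowhere tangent to it, and
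\(\partial_s\wedge\partial_w=\partial_z\wedge\partial_w\) does not vanish. At the two ends of
the annulus the tangent plane is \(\C\partial_z\), and \(\nu=\pm\partial_w\) modulo this
plane. So the annulus contributes nothing to \(e\) or \(c\). The two copies of \(T\) have
opposite orientations, and hence
\[
   e=-1-1=-2,\qquad c=-3+3=0 .
\]
The base has Euler characteristic \(-4\), so \eqref{eq:pqblock} gives \(p=q=3\).
\end{proof}

\subsection{Proof of Theorem B}
Fix a fold, and an integer \(m\ge2\) with \(6\pi/m\le t_0\). Set
\[
   \kappa:=\frac{t_F}{2\pi}\in\Bigl(0,\frac12\Bigr],\qquad
   \varepsilon:=\frac\kappa3,\qquad C:=9m .
\]
By Lemma~\ref{lem:twisted}, for every \(x\in[0,3)\) there is a real block of genus one with
twist \(2\pi x/m\).

Suppose first that \(\mu:=\min(p,q)\ge C\), and put \(n:=\lfloor\mu/6\rfloor\ge1\). Since
\[
   \tfrac32m+\bigl(\tfrac92+\kappa\bigr)n\le\tfrac16\mu+\tfrac56\mu=\mu,
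\]
there are integers \(h_\pm\ge0\) and real numbers \(x_\pm\in[0,3)\) such that
\begin{equation}\label{eq:count}
\begin{aligned}
   p&=3h_++\tfrac32(m+n-1)+n\kappa+x_++3n,\\
   q&=3h_-+\tfrac32(m+n-2)+n\kappa+x_-+3n .
\end{aligned}
\end{equation}
Define an integer \(h\) by
\begin{equation}\label{eq:genus}
   g=h_++h_-+2m+3n+h-1 .
\end{equation}
We have \(2n\kappa\ge\varepsilon\mu-1\). So \eqref{eq:count} and \eqref{eq:region} give
\[
   3h=3(g-1)-(p+q)+2n\kappa+x_++x_--3m+\tfrac32\ \ge\ C-3m+\tfrac12>0,
\]
and \(h\ge1\). Take the following blocks:
\begin{itemize}
\item \(n\) copies of the fold;
\item \(m\) real blocks of genus one with a positive plug of twist \(2\pi x_+/m\);
\item \(m\) real blocks of genus one with a negative plug of twist \(2\pi x_-/m\);
\item one real block of genus \(h\) with a single positive plug of twist zero.
\end{itemize}
There are \(m+n+1\) positive plugs and \(m+n\) negative ones. For the surface of genus
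\(h_+\) with sockets matching the positive plugs, the number \eqref{eq:degree} is the
integer \(p-3n\), by \eqref{eq:count}. For the surface of genus \(h_-\) with sockets
matching the negative plugs, it is \(q-3n\). Both surfaces have at least three boundary
components. Theorem~\ref{thm:complex} therefore supplies two complex blocks, with
invariants \((p-3n,0)\) and \((0,q-3n)\), which receive all the plugs.

The glued surface is closed and connected. Each fold has genus two and the gluing graph has
\(n-1\) independent cycles, so the genus is given by \eqref{eq:genus}. The folds contribute
\((3n,3n)\) to the invariants, and the real blocks contribute nothing. Thus \((g,p,q)\) is
realizable.

Suppose next that \(q=0\) and \(p\ge C\). Write \(p=3h_++\frac32(m-1)+x_+\), with
\(h_+\ge0\) an integer and \(x_+\in[0,3)\), and put \(h:=g-h_+-m\). By \eqref{eq:region},
\[
   3h=3(g-1)-p+x_+-\tfrac32(m-1)>0 .
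\]
Attach \(m\) real blocks of genus one and twist \(2\pi x_+/m\), and one real block of genus
\(h\) and twist zero, to a complex block of genus \(h_+\) with \(m+1\) positive sockets.
This realizes \((g,p,0)\). Reversing the orientation gives the case \(p=0\), \(q\ge C\). The
case \(p=q=0\) is realized by a cocompact Fuchsian group acting on \(\Pi\).\qed

\section{Proof of Theorem C}\label{sec:C}

An oriented disc bundle over \(\Sigma\) is determined by its Euler number. Put
\(k:=2g-2-e\), so that
\[
   C\le k\le(3+\varepsilon)(g-1).
\]
By \eqref{eq:pq}, it suffices to realize a triple with \(p+q=k\). If \(k\le3(g-1)-C\),
Theorem~B realizes \((g,k,0)\). Otherwise take \(p:=\lceil k/2\rceil\) and
\(q:=\lfloor k/2\rfloor\). Then \(q\ge\frac12\bigl(3(g-1)-C\bigr)\). For large \(g\) this
gives \(q\ge C\) and \(\varepsilon q-C\ge\varepsilon(g-1)\). Hence \eqref{eq:region} holds,
and Theorem~B applies.\qed

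\section{Proof of Theorem D}\label{sec:D}

\subsection{Nearly maximal Toledo invariants}
Theorem~B leaves out a bounded number of values of \(\tau\) near \(\pm(2g-2)\). The next
lemma supplies them; compare \cite{Bronstein}.

\begin{lemma}\label{lem:nearmax}
There is \(\eta>0\) such that \((g,3(g-1)-d,0)\) is realizable for all integers \(g\ge3\)
and \(0\le d\le\eta g\).
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:complex}, there is a block over the one-holed torus with a positive
socket of type \((1/2,-\pi,\pi/2)\) and \((p,q)=(1,0)\). By Lemma~\ref{lem:blocks}(iv),
regard the socket as a plug of twist \(\pi\). Let \(U\subset G\times G\) be a connected open
neighbourhood of the holonomy on which Lemma~\ref{lem:blocks}(iii) applies. The twist is a
continuous function on \(U\), and it is not constant, by (F1) and (F2). So there is an
interval \(I\) of positive length, containing \(0\), such that every \(t\in I\) gives a
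block with \((p,q)=(1,0)\) and a positive plug of twist \(\pi+t\).

Let \(g\ge3\), and let \(t\in I\) satisfy \(gt\in2\pi\Z\). For the sphere with \(g\) sockets
of twist \(\pi+t\), the number \eqref{eq:degree} is the integer \(2g-3+gt/2\pi\). Attaching
\(g\) copies of the block above realizes
\[
   \Bigl(g,\ 3(g-1)+\frac{gt}{2\pi},\ 0\Bigr).
\]
If \(I\) contained a positive number, we could take \(t=2\pi/g\) with \(g\) large. This
would give \(\tau>2g-2\), contrary to Toledo's inequality. Hence \(I\) contains
\([-2\pi\eta,0]\) for some \(\eta>0\), and we take \(t=-2\pi d/g\).
\end{proof}

\subsection{Proof of Theorem D}
Reversing the orientation if necessary, we may assume that the integer \(k:=\frac32\tau\)
satisfies \(0\le k\le3(g-1)\). If \(k\le3(g-1)-3C\), Theorem~B realizes \((g,k+C,C)\).
Otherwise \(d:=3(g-1)-k\) is less than \(3C\), and Lemma~\ref{lem:nearmax} realizes
\((g,k,0)\) as soon as \(g\ge\max(3,3C/\eta)\). In both cases \(p-q=k\), so the Toledo
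invariant is \(\tau\).\qed

\end{document}
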